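# Assembly modes of general parallel manipulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parallel manipulator is a rigid body joined to a fixed base by several legs. We compute the number of complex assembly modes of every general parallel manipulator in Euclidean 3-space whose legs are bars or chains of revolute joints. For six legs with five joints each, this number is 31,031,296. The computation rests on a description of the limits of a chain of joints in the Study quadric, which shows that one double surface accounts for all the excess intersection. We also give a combinatorial formula for arbitrary general revolute linkages in spherical and hyperbolic 3-space.

## §0. Introduction

Two numbers are classical in spatial kinematics. A general chain of six revolute joints reaches a given position in 16 ways (Primrose [P], Lee and Liang [L-L]). A body attached to a base by six general bars, the Stewart–Gough platform, has 40 positions (Ronga and Vust [R-V], Mourrain [M]; see also [H], [W]). Here and below, solutions are counted over $\mathbb C$.

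Both results concern two bodies joined by legs. A bar removes one degree of freedom, and a chain of $k$ revolute joints removes $6-k$. If the legs remove six degrees of freedom in all, in how many ways can the mechanism be assembled?

We answer this question for every choice of legs (Theorem 3.2). When all legs are chains, with $k_1,k_2,\dots$ joints, the answer is the following.

| $(k_1,k_2,\dots)$ | assembly modes |
|---|---|
| $(1,5)$, $(2,4)$, $(3,3)$ | 16 |
| $(2,5,5)$ | 512 |
| $(3,4,5)$ | 768 |
| $(4,4,4)$ | 1,024 |
| $(3,5,5,5)$ | 24,064 |
| $(4,4,5,5)$ | 31,744 |
| $(4,5,5,5,5)$ | 991,232 |
| $(5,5,5,5,5,5)$ | 31,031,296 |

The first four rows are products in the cohomology of the Study quadric, a method explained by Selig [Se]. That method gives the wrong answer for the last four rows, since the conditions imposed by the legs have common solutions at infinity. To our knowledge, those four numbers and the general formula are new.

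The main point is Proposition 2.3: the condition imposed by five joints has the same base locus as the condition imposed by a bar, with four times the order of vanishing. The linear system of bars was studied by Gallet, Nawratil and Schicho [G-N-S], and degenerate positions of revolute joints are the subject of the theory of bonds of Hegedüs, Schicho and Schröcker [H-S-S]. The technique of blowing up a base scheme in a compactified group, and evaluating its contribution by a study of limits, is used for $\mathrm{PGL}(3)$ by Aluffi and Faber [A-F].

In §4 we consider linkages built on arbitrary graphs. We obtain the exact number of assembly modes in spherical and hyperbolic space. In Euclidean space we do not solve this more general problem: we obtain a reduction rule and an upper bound.

## §1. The problem, and the Study quadric

Let $\mathbb D=\mathbb C[\epsilon]/(\epsilon^2)$. We write $c=c^0+\epsilon c^1$ for elements of $\mathbb D$, and $a=p+\epsilon q$ for $2\times2$ matrices over $\mathbb D$. The complex group of Euclidean motions is
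$$G=\mathrm{SL}_2(\mathbb D)/\pm1 .$$
It acts on the space of traceless matrices, with quadratic form $\det$, by $x\mapsto pxp^{-1}+qp^{-1}$.

Write $\det a=\det p+\epsilon\langle p,q\rangle$. Then $G$ is the open set $\det p\neq0$ in the *Study quadric*
$$Q=\{\langle p,q\rangle=0\}\subset\mathbb P^7 .$$
Let $H$ be the hyperplane class, and let
$$\Pi=\{p=0\}\cong\mathbb P^3,\qquad Z=\{p=0,\ \det q=0\}\cong\mathbb P^1\times\mathbb P^1 .$$

The group $G\times G$ acts on $Q$ with four orbits: $G$, the locus $D$ where $p$ has rank one, $\Pi\smallsetminus Z$, and $Z$. To check this for $D$, reduce $p$ to $E_{11}$. Then $q_{22}=0$, and multiplying on both sides by translations $1+\epsilon t$ removes the other entries of $q$. By *translates* we will mean translates under $G\times G$.

For $z=(z':z'')\in\mathbb P^1$, let $r(z)=\operatorname{diag}(z',z'')$. We call the points $0,\infty$ *null*. The other points give the group $R$ of rotations about an axis. A *chain of $k$ joints* allows the positions
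$$a=g_0\,r(z_1)\,g_1\cdots r(z_k)\,g_k ,\tag{1}$$
where $g_0,\dots,g_k\in G$ are given and no $z_i$ is null. A *bar* of squared length $\lambda$, joining a point $u$ of the body to a point $v$ of the base, imposes the condition
$$\det(q+pu-vp)=\lambda\det p .\tag{2}$$
This is a translate of $\det q=\lambda\det p$.

An *assembly mode* is a position $a\in G$ allowed by all the legs, together with the corresponding values of all the joint variables. The data $g_i,u,v,\lambda$ will always be general.

We use two known results.

**Fact 1** ([P], [L-L]). *For $k=6$, the map $(\mathbb C^*)^6\to G$ given by (1) has degree 16.*

A leg with six joints therefore multiplies the count by 16, and we assume $k\le5$.

**Fact 2** ([K]). *Let a connected complex algebraic group act transitively on $O$, and let $Y_i\to O$ be morphisms of varieties. The fiber product of general translates of the $Y_i$ is empty or has the expected dimension. It is smooth if the $Y_i$ are smooth.*

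Let $I$ be the ideal sheaf generated by all the equations (2). It is invariant under $G\times G$. Expanding (2) shows that it is generated by $\det q$, the forms $\langle q,pu\rangle$ and $\langle q,vp\rangle$, and all quadrics in $p$. Its support is $Z$.

Near the point $\epsilon E_{11}$ we have coordinates $\xi,\eta,\alpha,\beta,\gamma,\nu$ on $Q$, defined by
$$a=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix}
\begin{pmatrix}\alpha+\epsilon&\beta\\ \gamma&-\alpha\nu+\epsilon\nu\end{pmatrix}
\begin{pmatrix}1&\eta\\0&1\end{pmatrix}.$$
Substituting gives
$$I_\Pi=(\alpha,\beta,\gamma),\qquad I=(\alpha^2,\beta,\gamma,\nu),\qquad \det q=\nu,\qquad \det p\in I^2.\tag{3}$$
Thus $I$ defines the scheme $\{p=\alpha q,\ \alpha^2=0,\ q\in Z\}$, and $I_Z/I$ is a trivial line bundle on $Z$.

Let $X$ be the blow-up of $Q$ along $I$, with exceptional divisor $E$. The equations (2) generate the line bundle of class
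$$B=2H-E .$$
Let $W\to Q$ be a proper morphism from a scheme of pure dimension $j$, no component of which maps into $Z$. Let $S\subset W$ be the subscheme defined by $I$, and $\widetilde W$ the blow-up of $W$ along $S$. We call the numbers $w_i=H^{j-i}B^i\cdot[\widetilde W]$ the *characters* of $W$. By the definition of the Segre class (cf. [F], §4.4),
$$w_i=2^iw_0-\int H^{j-i}(1+2H)^i\cap s(S,W).\tag{4}$$

**Lemma 1.1.** *Let $C\subset S\subset W$ have ideals given locally by $(x_1,\dots,x_r)$ and $J=(x_1^2,x_2,\dots,x_r)$, where $x_1,\dots,x_r$ is a regular sequence. If the line bundle $I_C/J$ is trivial, then*
$$s(S,W)=2\,c(N_CW)^{-1}\cap[C].$$

*Proof.* The scheme $S$ is regularly embedded, and $[S]=2[C]$. Its conormal bundle restricts to $J/JI_C$ on $C$. This bundle is an extension of $J/I_C^2$ by $(I_C/J)^{\otimes2}$, while $I_C/I_C^2$ is an extension of $I_C/J$ by $J/I_C^2$. The two therefore have the same Chern class. ∎

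**Example 1.1.** We have $c(N_\Pi Q)=(1+H)^4/(1+2H)$, hence $c(N_ZQ)=(1+H)^4$. For $W=Q$, the integral in (4) equals $4,24,88$ for $i=4,5,6$. The characters of $Q$ are
$$2,\ 4,\ 8,\ 16,\ 28,\ 40,\ 40 .$$
The last one is the number of positions of the Stewart–Gough platform.

## §2. Limits of chains of joints

Let $Y\to Q$ be a morphism from a smooth variety. Let $C$ be the scheme-theoretic inverse image of $\Pi$, and let $J=I\cdot\mathcal O_Y$. We say that $Y$ is *adapted* if $C$ has pure codimension 3, $J\subset I_C$, and $I_C/J$ is a line bundle on $C$. By (3), the last two conditions say that $C$ maps to $Z$ and that
$$\nu\in(\alpha^2,\beta,\gamma)\cdot\mathcal O_Y .\tag{5}$$
The line bundle $I_C/J$ is then the pull-back of $I_Z/I$, so Lemma 1.1 applies.

The ideals $I$ and $I_\Pi$ are invariant. Hence the property of being adapted is preserved if we multiply the morphism, on either side, by a $G$-valued function on $Y$.

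**Lemma 2.1.** *Suppose that near a point the morphism has the form*
$$a=\begin{pmatrix}c&s'm_{12}\\ s\,m_{21}&ss'm_{22}\end{pmatrix},\tag{6}$$
*where $s,s'$ are scalar functions and $c,m_{ij}$ take values in $\mathbb D$. Suppose that $s,s',c^0$ vanish at the point, that $c^1$ is a unit, and that $m_{12}^0$ or $m_{21}^0$ is a unit. Then (5) holds at the point.*

*Proof.* Say $m_{21}^0$ is a unit. Then
$$\gamma=s\,(m^0_{21}-c^0m^1_{21}/c^1)/c^1$$
is $s$ times a unit, and $\nu$ is a multiple of $ss'$. ∎

Suppose $z_i$ and $z_j$ are null, with $i<j$. Then (1) is the product of a column, a scalar $c_{ij}\in\mathbb D$, and a row, where $c_{ij}$ is an entry of $g_i\,r(z_{i+1})\cdots g_{j-1}$. Factoring at all the null joints shows that $p=0$ if and only if some $c_{ij}^0$ vanishes. Since the $g_i$ are general, the following hold.

- The constant $c^0_{i,i+1}$ is nonzero.
- The linear form $c^0_{i,i+2}$ in $z_{i+1}$ has a root that is not null, and $c^1_{i,i+2}$ does not vanish at that root.
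- The bilinear forms $c^0_{i,i+3}$ and $c^1_{i,i+3}$ in $z_{i+1},z_{i+2}$ are general.

In local computations we omit $g_0$ and $g_k$. We also interchange basis vectors as needed, so that $r(z)=\operatorname{diag}(1,s)$ near a null point.

### §2.1. Chains of at most four joints

Let $Y_k$ be the blow-up of $(\mathbb P^1)^k$ along the base scheme of (1), and let $C_k\subset Y_k$ be the inverse image of $\Pi$.

**Proposition 2.2.** *For $k=1,2,3,4$, the variety $Y_k$ is smooth, and $H^k\cdot[Y_k]=1,2,6,16$ respectively. Further:*

1. *$C_1$ and $C_2$ are empty.*
2. *$Y_3$ is adapted, and $C_3$ consists of four reduced points.*
3. *$Y_4$ is adapted, and $C_4$ is generically reduced with twelve components. Four are contracted to points of $Z$. Four map isomorphically to lines in one ruling of $Z$, and four to lines in the other.*

*Proof.* For $k\le2$, the matrix $p$ never vanishes.

For $k=3$, it vanishes at the four points where $z_1,z_3$ are null and $c_{13}^0=0$. At such a point the map has the form (6), with $c=c_{13}$. Both $m^0_{12}$ and $m^0_{21}$ are units, because $g_1r(z_2)g_2$ is invertible. Thus $q\ne0$, and the ideal of $C_3$ is generated by the local coordinates $s,s',c^0$. Lemma 2.1 gives the second assertion. There are no base points for $k\le3$, so the degree is $k!$.

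For $k=4$, the zero set of $p$ consists of four lines $c^0_{13}=0$, four lines $c^0_{24}=0$, and four conics $c^0_{14}=0$. In each case the two indicated joints are null.

On a line $c_{13}^0=0$, the matrix $q$ is a fixed column times a row moving linearly with $z_4$. The line therefore maps isomorphically to a line of $Z$. Where $z_4$ is not null, the map is a chain of three joints multiplied by a $G$-valued function, so it is adapted and $C_4$ is reduced. The points where $z_4$ is null lie on the conics. The lines $c^0_{24}=0$ are treated symmetrically, and give the other ruling.

Near a conic, the map has the form (6), where $c=c_{14}$ and the $m_{ij}$ are the entries of
$$M=g_1r(z_2)g_2r(z_3)g_3 .$$
If neither $z_2$ nor $z_3$ is null, then $M^0$ is invertible, so $m_{12}^0$ and $m_{21}^0$ are units. If $z_3$ is null, then $c_{13}^0=0$ and $z_2$ is not null. In this case $M^0$ is a nonzero column times a row of $g_3^0$, so $m_{21}^0\ne0$. Also $c^1\ne0$, since $c=c_{13}c_{34}$. The case in which $z_2$ is null is symmetric. Lemma 2.1 therefore applies wherever $c^1\neq0$.

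There remain the two points $c^0=c^1=0$ on each conic. These eight points are the base points. At each of them the base ideal is generated by the local coordinates $s,s',c^0,c^1$. Hence $Y_4$ is smooth, and its degree is $24-8=16$.

On each exceptional divisor, $p$ vanishes only in the direction of $c^1$. In the chart $c^1=\rho$, $c^0=\rho\kappa$, $s=\rho\sigma$, $s'=\rho\sigma'$, the map is
$$\begin{pmatrix}\kappa+\epsilon&\sigma'm_{12}\\ \sigma m_{21}&\sigma\sigma'\rho\, m_{22}\end{pmatrix}.$$
Here $C_4$ has ideal $(\kappa,\sigma,\sigma')$, and Lemma 2.1 applies again. Finally, the proper transform of the conic maps to the point $\epsilon E_{11}$. ∎

### §2.2. Chains of five joints

The push-forward of $(\mathbb P^1)^5$ by the rational map (1) is a divisor on $Q$. Let $f$ be its equation. This divisor does not contain $D$, and the line $Y_1$ misses $\Pi$. By Fact 2, a general translate of $Y_1$ meets it only at points of $G$, and the intersection number counts the solutions of a six-joint problem. By Fact 1, $\deg f=16$.

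**Proposition 2.3.** *The form $f$ is a section of $I^4(16)$. Its translates generate the line bundle of class*
$$16H-4E=4(B+2H)$$
*on $X$.*

*Proof.* We exhibit branches of the divisor along $Z$ and along four planes of $\Pi$. We then show that these account for its entire intersection with $\Pi$.

*Branches along $Z$.* Consider the four surfaces in $(\mathbb P^1)^5$ on which $z_2,z_4$ are null and $c_{24}^0=0$. Each is parametrized by $(z_1,z_5)$ and maps isomorphically onto $Z$. Near a general point of such a surface, (1) is a chain of three joints multiplied on both sides by $G$-valued functions. By Proposition 2.2 it is adapted, and $\xi,\eta,\alpha,\beta,\gamma$ pull back to local coordinates. By (5), its image has an equation
$$\nu-h=0,\qquad h\in(\alpha^2,\beta,\gamma).$$

Near a general point of $Z$, the form $f$ is divisible by the product of these four equations. It therefore lies in $I^4$ there. Since $I$ is a local complete intersection with irreducible support, $I^4$ has no embedded components. Thus $f$ lies in $I^4$ everywhere.

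*Branches along four planes.* Consider the eight points at which $z_1,z_3,z_5$ are null and $c^0_{13}=c^0_{35}=0$. Near one of them, put
$$M=g_1r(z_2)g_2,\qquad M'=g_3r(z_4)g_4,\qquad N=M\operatorname{diag}(1,s_3)M' ,$$
so that $a=\operatorname{diag}(1,s_1)\,N\operatorname{diag}(1,s_5)$.

Write $M_{11}=x+\epsilon b$ and $M'_{11}=y+\epsilon b'$. Then $s_1,s_3,s_5,x,y$ are local coordinates. The functions $b,b'$ and the off-diagonal entries of $M^0$ and $M'^0$ are units. Multiplying out,
$$N_{11}^0=xy+s_3\cdot\text{unit},\qquad N^1_{11}=b'x+by+O(s_3),\qquad N^0_{12}=x\cdot\text{unit}+O(s_3).$$
Also $N_{21}^0$ vanishes at the point, while $N^1_{12}$, $N^1_{21}$ and $N^0_{22}$ are units.

In particular, $s_1,s_5,x,N_{11}^0,N_{11}^1$ are also local coordinates. Make the birational substitution
$$s_1=\rho,\qquad s_5=\rho\sigma,\qquad N_{11}=\rho(\kappa+\epsilon\mu).$$
The map becomes
$$\begin{pmatrix}\kappa+\epsilon\mu&\sigma N_{12}\\ N_{21}&\rho\sigma N_{22}\end{pmatrix}.$$
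Near a point with $\rho=\kappa=x=0$ and $\sigma\neq0$, the entries of $p$ generate the ideal $(\rho,\kappa,x)$. The surface defined by this ideal has coordinates $\mu,\sigma$, and maps isomorphically to an open subset of the plane $q_{22}=0$ in $\Pi$. The map is therefore an immersion, and its image is a branch of $f=0$ that meets $\Pi$ exactly in this plane.

The four choices of $(z_1,z_5)$ give four distinct planes $L_1=0,\dots,L_4=0$. The two choices of $z_3$ give two branches along each of them.

*Restriction to $\Pi$.* Let $m$ be the order of $f$ along $\Pi$. The exceptional divisor of the blow-up of $Q$ along $\Pi$ is the hypersurface $\langle p,q\rangle=0$ in $\mathbb P^3\times\mathbb P^3$. The leading term of $f$ is a nonzero section of $\mathcal O(m,16-m)$ on it.

None of the branches found above contains $\Pi$, and leading terms are multiplicative. Hence this section is divisible by
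$$(\det q)^4\,(L_1L_2L_3L_4)^2 ,$$
which has bidegree $(0,16)$. The bundle $\mathcal O(m,-m)$ has no nonzero sections for $m>0$. Therefore $m=0$, and $f|_\Pi$ is a nonzero multiple of the displayed form.

*Base points.* The common zeros on $X$ of the translates of $f$ form a closed invariant set. This set lies in $E$, since $f$ does not vanish identically on $G$, on $D$, or on $\Pi\smallsetminus Z$.

A fiber of $E$ over $Z$ has homogeneous coordinates corresponding to $\alpha^2,\beta,\gamma,\nu$. The bundle of class $B$ is generated by $\det p$ and the translates of $\det q$, and $\det p$ vanishes on $E$ by (3). Hence every orbit in $E$ contains a point over $\epsilon E_{11}$ whose last coordinate is nonzero.

Multiplication on both sides by $\operatorname{diag}(1,\tau)$ acts on these coordinates with weights $0,1,1,2$. So the closure of every orbit in $E$ contains $(0:0:0:1)$. By invariance under $\mathrm{SL}_2\times\mathrm{SL}_2$, it contains the corresponding point over every point of $Z$. At such a point, the value of $f$ is its coefficient of $\nu^4$. By the formula for $f|_\Pi$, this is nonzero over a general point of $Z$. There are therefore no common zeros. ∎

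## §3. The number of assembly modes

Call a leg *short* if it is a chain of at most four joints. Consider a manipulator with short legs of $k_1,\dots,k_t$ joints, and let
$$j=6-\sum(6-k_i)\ge0 .$$
Let $W$ be the fiber product over $Q$ of the corresponding varieties $Y_{k_i}$. If there are no short legs, let $W=Q$. Let $W^\circ\subset W$ be the open set lying over $G$ on which no joint is null.

**Proposition 3.1.** *The scheme $W$ has pure dimension $j$, and $W^\circ$ is smooth and dense in it. The characters of $W$ are as follows.*

| short legs | $j$ | $w_0,\dots,w_j$ |
|---|---|---|
| none | 6 | 2, 4, 8, 16, 28, 40, 40 |
| $(4)$ | 4 | 16, 32, 64, 112, 160 |
| $(3)$ | 3 | 6, 12, 24, 40 |
| $(4,4)$ | 2 | 128, 256, 448 |
| $(2)$ | 2 | 2, 4, 8 |
| $(3,4)$ | 1 | 48, 96 |
| $(1)$ | 1 | 1, 2 |
| $(2,4)$ or $(3,3)$ | 0 | 16 |
| $(4,4,4)$ | 0 | 1024 |

*Proof.* The first row is Example 1.1, so assume there is a short leg.

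Varying $g_0$ and $g_k$ translates a leg arbitrarily. By Proposition 2.2, $C_k$ is empty for $k\le2$, and its image in the surface $Z$ has dimension $k-3$ for $k=3,4$. By Fact 2, $W$ has no points over $\Pi$, except in the cases $(3)$, $(4)$ and $(4,4)$. In those cases the part over $\Pi$ has dimension $0$, $1$ and $0$ respectively.

Applying Fact 2 over $G$ and over $D$ shows that $W^\circ$ is smooth of dimension $j$, and that its complement has smaller dimension. Every component of $W$ has dimension at least $j$. This proves the first assertion, and shows that $[W]$ pushes forward to the product of the classes of the $Y_{k_i}$.

The codimension-2 classes on $Q$ are multiples of $H^2$, so $Y_4$ has class $8H^2$. This gives $w_0$ in all cases except $(3,3)$, which is Fact 1. When $W$ has no points over $Z$, we have $w_i=2^iw_0$. Three cases remain.

*Case $(3)$.* By Lemma 1.1, the Segre class has degree $2\cdot4$. Thus $w_3=48-8=40$.

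*Case $(4)$.* The normal bundle of $C_4$ is the pull-back of $N_\Pi Q$, whose first Chern class is $2H$. By Lemma 1.1, the Segre class is $2(1-2H)\cap[C_4]$. Since $H\cdot[C_4]=8$, formula (4) gives
$$w_3=128-2\cdot8=112,\qquad w_4=256-2\cdot(8-2)\cdot8=160 .$$

*Case $(4,4)$.* There are $4\cdot4+4\cdot4=32$ points over $Z$. Each comes from general points of two lines in opposite rulings.

At such a point both maps $Y_4\to Q$ are immersions. By (5), the tangent space of each maps onto a hyperplane of the form $\nu=b\beta+b'\gamma$ in the normal space to $Z$. Multiplication by translations $1+\epsilon t$ fixes $Z$ pointwise and changes $b,b'$ by arbitrary amounts. The two hyperplanes are therefore distinct.

It follows that the two immersions are transversal, so $W$ is a smooth surface at the point. Its tangent plane maps isomorphically to the intersection of the hyperplanes, which contains the $\alpha$-axis. Hence $I\cdot\mathcal O_W=(\alpha^2,y)$ for suitable local coordinates $\alpha,y$. Each point contributes 2, and $w_2=512-64=448$. ∎

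**Theorem 3.2.** *Consider a general parallel manipulator whose legs are the short legs above, $m$ chains of five joints, and $n$ bars, where $m+n=j$. Its assembly modes are all reduced, and their number is*
$$4^m\sum_{i=0}^m\binom mi\,2^{m-i}\,w_{n+i},$$
*where the $w_i$ are given in Proposition 3.1.*

*Proof.* On $X$, a bar defines a divisor of class $B$, and a chain of five joints defines a divisor of class $4(B+2H)$. Both families are free of base points, the second by Proposition 2.3. A general member of either family therefore lowers the dimension of any given closed subset of $\widetilde W$. The complement of $W^\circ$ has dimension less than $j$, so the $j$ divisors meet only in $W^\circ$.

The parametrization of a five-joint chain by $(\mathbb C^*)^5$ is finite and étale over a dense open subset of its image. By Fact 2, the intersection avoids the complement of this subset, and the scheme of assembly modes is reduced. We defined $f$ by push-forward, so the number of modes is
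$$4^m(B+2H)^mB^n\cdot[\widetilde W].$$
Expanding gives the statement. ∎

**Example 3.1.** For six legs with five joints each, the number is
$$4^6\,(128+768+1920+2560+1680+480+40)=31{,}031{,}296 .$$
The product of the six classes in $Q$ is $2\cdot16^6=33{,}554{,}432$. The other entries of the table in §0 are obtained in the same way.

**Example 3.2.** Replacing one bar of a Stewart–Gough platform by a chain of five joints gives $4(2\cdot40+40)=480$ modes. Replacing two bars by one chain of four joints gives 160.

## §4. Linkages on arbitrary graphs

Let $\Gamma$ be a connected graph with $v$ vertices and $e$ edges, where $5e=6(v-1)$. The vertices represent bodies and the edges represent joints.

A *linkage* assigns an element $g_{u,i}\in G$ to each pair consisting of an edge $i$ and an endpoint $u$ of $i$. An assembly mode is a tuple $(x_u)\in G^v$, taken modulo left multiplication by $G$, such that
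$$(x_ug_{u,i})^{-1}(x_{u'}g_{u',i})\in R$$
for every edge $i$ with endpoints $u,u'$. Pairs consisting of a linkage and a mode form a smooth irreducible variety, of the same dimension as the space of linkages. A general linkage therefore has a finite number $N(\Gamma)$ of modes, all reduced.

### §4.1. A reduction rule

**Proposition 4.1.** *Suppose two vertices of $\Gamma$ are joined by two paths of lengths $k$ and $7-k$, where $1\le k\le3$, and that the inner vertices of these paths have valence 2. Let $\Gamma'$ be obtained by replacing both paths by a single edge. Then $N(\Gamma)=16k\,N(\Gamma')$.*

*Proof.* The two paths constrain the relative position of the two bodies to a 1-cycle in $Q$. Its degree is 16 for $k=1$ by Fact 1, is $2\cdot16$ for $k=2$, and is 48 for $k=3$. It misses $\Pi$, by Propositions 2.2 and 3.1.

The rest of the linkage determines by push-forward a divisor in $G$, possibly zero. The closure of this divisor does not contain $D$. By Fact 2, a general translate of the 1-cycle meets it only in $G$, and the same holds for the line $Y_1$. The two counts are therefore in the ratio of the degrees. ∎

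Together with Theorem 3.2, this determines $N(\Gamma)$ for infinitely many graphs.

### §4.2. Spherical and hyperbolic space

The groups of motions of spherical and hyperbolic 3-space have the same complexification,
$$G'=(\mathrm{SL}_2\times\mathrm{SL}_2)/\pm(1,1).$$
The rotations about an axis form the subgroup $R'$ of pairs $(r,r)$ with $r$ diagonal. Define $N'(\Gamma)$ as above, using $G'$ and $R'$. Assume that $\Gamma$ is simple and has no vertex of valence 1.

Attach two labels $a_i,b_i$ to each edge $i$, and choose quadruples of labels as follows.

- At each vertex, fix three of the labels on its edges. Complete them to a quadruple with each of the remaining labels at that vertex. This gives $4e-3v$ *vertex quadruples*.
- For each edge $i$, choose further edges $i',i''$, one at each endpoint. This gives an *edge quadruple* $(a_i,b_i;a_{i'},a_{i''})$.

Consider a metric tree whose leaves are the $2e$ labels. The *value* of a quadruple $(a,b;c,d)$ on it is the signed length of the overlap of the paths $a\to b$ and $c\to d$.

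For a pair $(T,T')$ of such trees, let $\psi(T,T')\in\mathbb R^{4e-6}$ list the values of the vertex quadruples on $T$, their values on $T'$, and the differences between the values of the edge quadruples on $T$ and on $T'$. For trivalent trees of fixed shape, $\psi$ is given by a square integer matrix $\psi_{T,T'}$ acting on the lengths of the inner edges.

**Theorem 4.2.** *For general $w\in\mathbb R^{4e-6}$,*
$$N'(\Gamma)=2^{-(e-v+1)}\sum_{\psi(T,T')=w}\left|\det\psi_{T,T'}\right| .$$
*Moreover, $N(\Gamma)\le N'(\Gamma)$.*

The proof encodes an axis by a pair of points of $\mathbb P^1$, as Gallet, Grasegger and Schicho [G-G-S] do for frameworks on the 2-sphere.

*Proof.* We first count modes in $\mathrm{PGL}_2\times\mathrm{PGL}_2$. In each factor, the transformations $x_ug_{u,i}$ and $x_{u'}g_{u',i}$ send $0,\infty$ to the same two points, which we label $a_i,b_i$. These $2e$ points are distinct on a dense open subset of the variety of pairs, hence for all modes of a general linkage. A mode thus gives a point of $M_{0,2e}\times M_{0,2e}$.

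Conversely, such a point determines the elements $x_u$, provided the cross-ratios of the vertex quadruples have the values prescribed by the linkage. The relative motion at the edge $i$ is then a pair of diagonal matrices. The multiplier of each is a constant divided by the cross-ratio of the edge quadruple. The two multipliers agree exactly when the quotient of the two cross-ratios has a prescribed value.

All the prescribed values are general. Indeed, the points at each vertex can be chosen freely, and multiplying $g_{u,i}$ on the right by a diagonal matrix in one factor changes only the value at $i$. The number of modes is therefore the degree of a map
$$M_{0,2e}\times M_{0,2e}\to(\mathbb C^*)^{4e-6}$$
given by monomials in cross-ratios. Its tropicalization is $\psi$.

The tropicalization of $M_{0,2e}$ is the space of metric trees, with weights 1 and with the edge lengths as lattice coordinates ([G-M]). By [S-T], the push-forward of a tropicalization under a monomial map is the degree of the map times the tropicalization of the image. The degree is therefore the sum in the statement. If the map is not dominant, both are zero.

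Next, take a linkage in $G'$ and a mode of its image in $\mathrm{PGL}_2\times\mathrm{PGL}_2$. Lift the $x_u$ to $G'$. Each relative motion then lies in $R'$ or in $-R'$, where $-1$ denotes the nontrivial central element. These signs define a class in $H^1(\Gamma,\pm1)$. The mode lifts if and only if the class is trivial, and the lift is then unique.

Changing the sign of $g_{u,i}$ changes the sign at $i$, and takes a general linkage to a general linkage. Hence all $2^{e-v+1}$ classes occur equally often. This proves the formula.

Finally, the groups $\mathrm{SL}_2(\mathbb C[\epsilon]/(\epsilon^2-\kappa))/\pm1$ form a smooth family over the $\kappa$-line, containing the constant diagonal torus. The pair is $(G,R)$ for $\kappa=0$ and $(G',R')$ for $\kappa\neq0$. The reduced modes of a general Euclidean linkage persist under deformation, so $N(\Gamma)\le N'(\Gamma)$. ∎
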